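\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{A short proof of consistent estimation of non-bandlimited
spectral density from uniformly spaced samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uniform sampling at a fixed rate does not determine a spectral density
that is not bandlimited. Srivastava and Sengupta showed that the
smoothed periodogram is nevertheless consistent when the sampling rate
grows suitably with the sample size, and they found its exact
asymptotic variance. Most of their proof is a term by term analysis of
oscillating triple sums. It is shown in this paper that this analysis
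can be replaced by one elementary matrix inequality. The estimator is a
quadratic form whose matrix has slowly modulated sinusoids as its
columns, and the covariance matrix acts on these columns almost as a
scalar. The variance is thereby reduced to a single Riemann sum. The
argument needs no additional assumption, and it treats zero and nonzero
frequencies together. It also gives a variance formula that remains
uniformly valid near the origin. Short proofs of the bias expansion and
of the optimal rate of convergence are included, so that all four
theorems of Srivastava and Sengupta are recovered.
\end{abstract}

\section{Introduction}

The spectral density of a continuous time stationary process usually
has to be estimated from finitely many samples. When the samples are
equally spaced, frequencies that differ by a multiple of the sampling
frequency cannot be told apart. Shapiro and Silverman \cite{Shapiro}
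showed that random sampling can remove this ambiguity, and Masry
\cite{Masry} constructed a consistent estimator from Poisson samples.
Srivastava and Sengupta \cite{SS} showed that uniform sampling also
suffices, if its rate is allowed to increase with the sample size.
Their main result is that the smoothed periodogram is then
asymptotically unbiased, with a variance that tends to zero at an
explicit rate and with an explicit constant.

The difficult part of this result is the variance. The proof in
\cite{SS}, in the tradition of Parzen \cite{Parzen}, starts from the
covariance of two sample autocovariances and passes to the limit in the
resulting triple sums. A sequel \cite{SS2} on cross-spectra writes the
estimator as a bilinear form, and then proceeds through triple sums as
well. More recently, Kartsioukas, Stoev and Hsing \cite{KSH} have
studied increasingly dense sampling of function-valued processes. They
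obtain rates of convergence, and a limiting distribution in the
Gaussian case, for kernels of bounded support and under a H\"older type
condition on the covariance. These restrictions are absent from
\cite{SS}.

Our proof draws on two classical ideas. The first is to regard a
spectral estimator as a quadratic form, and to express the leading part
of its variance as the trace of a product of Toeplitz matrices
\cite{GR}, \cite{GS}. The approximation of such traces is surveyed in
\cite{GST}. Velasco and Robinson \cite{VR} evaluate them by frequency
domain methods for smoothed spectral estimates of a discrete time
Gaussian series with a locally smooth spectrum. The second idea is that
windowed sinusoids are approximate eigenvectors of a covariance
operator; see, for instance, Mallat, Papanicolaou and Zhang \cite{MPZ}.
The observation made here is that a crude, entry by entry version of
the second idea is already accurate enough to evaluate the trace, even
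though both matrices change with the sample size. No result of the
works cited above is used in the proofs.

Let $\{X(t),\ -\infty<t<\infty\}$ be a real, zero mean, mean square
continuous and wide sense stationary process, with covariance function
$C(\cdot)$ and spectral density $\phi(\cdot)$. The data are
$X_j=X(j/\rho_n)$, $j=1,\ldots,n$, where $\rho_n>0$ is the sampling
rate. For a kernel $K(\cdot)$ and a window width $b_n>0$, the smoothed
periodogram is
\begin{equation}\label{est}
\widehat\phi_n(\lambda)=\frac1{2\pi\rho_n}\sum_{|v|<n}
\widehat\gamma_n(v)K(b_nv)e^{-iv\lambda/\rho_n}\,
1_{[-\pi\rho_n,\pi\rho_n]}(\lambda),
\qquad
\widehat\gamma_n(v)=\frac1n\sum_{j=1}^{n-|v|}X_jX_{j+|v|}.
\end{equation}

Section~\ref{s2} states the two theorems that make up the consistency
result, and Section~\ref{s3} states those on rates of convergence.
Theorems and conditions carry the same numbers as in \cite{SS}.
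Section~\ref{s4} compares the present argument with the earlier ones,
and Section~\ref{s5} closes with a brief discussion. Complete proofs
appear in the appendix.

\section{Consistency of the estimator}\label{s2}

We call a function on the real line an {\it envelope} if it is
non-negative, bounded, even, integrable and non-increasing on
$[0,\infty)$.

\bigskip\noindent
{\bf Condition 1.} The covariance majorant
$h_0(t)=\sup_{s\ge|t|}|C(s)|$ has a finite integral.

\bigskip
Thus $h_0$ is an envelope, and
$\phi(\lambda)=\frac1{2\pi}\int_{-\infty}^\infty C(t)\cos(\lambda t)\,dt$
is bounded, even and continuous.

\bigskip\noindent
{\bf Condition 2.} $K$ is even and continuous, $K(0)=1$, and
$|K|\le K_1$ for some envelope $K_1$.

\bigskip\noindent
{\bf Condition 3.} $b_n\to0$ and $nb_n\to\infty$.

\bigskip\noindent
{\bf Condition 4.} $\rho_n\to\infty$ and $\rho_nb_n\to0$.

\bigskip\noindent
{\bf Remark 1.} In \cite{SS}, the even and integrable majorant $K_1$ is
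said to have ``a unique maximum at 0''. We take this to mean that $K_1$
is unimodal. It is used in this sense there, when $|K(b_ni)|$ is
bounded by $K_1(x)$ for $(i-1)b_n<x\le ib_n$. The phrase cannot mean
merely that the global maximum is attained only at 0, since Theorem~2
would then be false. An example is given at the end of the appendix.
Square integrability of $K$, also listed in \cite{SS}, follows from
Condition~2.

\bigskip
\begin{Thm}
If Conditions 1--4 hold, then
$E[\widehat\phi_n(\lambda)]\to\phi(\lambda)$ uniformly on every bounded
interval.
\end{Thm}

The variance involves the fourth order moments of the process.

\bigskip\noindent
{\bf Condition 5.} The process has finite fourth moments, and the
cumulant\footnote{The product $C(v_1)C(v_3-v_2)$ is misprinted as
$C(v_1)C(v_2-v_1)$ in the arXiv version of \cite{SS}. The calculations
there use the usual cumulant, as we do.}
\begin{align*}
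Q(v_1,v_2,v_3)={}&E[X(t)X(t+v_1)X(t+v_2)X(t+v_3)]\\
&-C(v_1)C(v_3-v_2)-C(v_2)C(v_3-v_1)-C(v_3)C(v_2-v_1)
\end{align*}
does not depend on $t$. Moreover,
$|Q(v_1,v_2,v_3)|\le g_1(v_1)g_2(v_2)g_3(v_3)$ for some continuous
envelopes $g_1$, $g_2$ and $g_3$.

\bigskip
\begin{Thm}
If Conditions 1--5 hold, then, uniformly on every bounded interval,
\begin{equation}\label{varunif}
nb_n\Var[\widehat\phi_n(\lambda)]
=[\phi(\lambda)]^2\int_{-\infty}^\infty K^2(x)
\left[1+\cos\left(\frac{2\lambda x}{\rho_nb_n}\right)\right]dx+o(1).
\end{equation}
Consequently the variance tends to zero, and
\begin{equation}\label{varlim}
\lim_{n\to\infty}nb_n\Var[\widehat\phi_n(\lambda)]
=(1+\delta_{0,\lambda})[\phi(\lambda)]^2\int_{-\infty}^\infty K^2(x)\,dx,
\end{equation}
where $\delta_{0,\lambda}$ is the Kronecker delta. The limit
(\ref{varlim}) is uniform on every compact interval not containing $0$.
\end{Thm}

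\bigskip\noindent
{\bf Remark 2.} Theorem~2 of \cite{SS} consists of the assertions that
follow (\ref{varunif}). The stronger statement (\ref{varunif}) is what
our proof produces first. Together with Theorem~1, it shows that the
mean squared error (MSE) tends to zero uniformly on every bounded
interval, whether or not the interval contains the origin.

\section{Rates of Convergence}\label{s3}

An expansion of the bias requires information on the decay of $C$ and
$\phi$, and on the behaviour of $K$ at the origin.

\bigskip\noindent
{\bf Condition 1A.} For some $q>1$, the majorant
$h_q(t)=\sup_{s\ge|t|}s^q|C(s)|$ has a finite integral.

\bigskip\noindent
{\bf Condition 1B.} For some $p>1$ and $A>0$, we have
$|\lambda|^p\phi(\lambda)\to A$ as $|\lambda|\to\infty$.

\bigskip\noindent
{\bf Condition 2A.} With $q$ as in Condition 1A, the limit
$k_q=\lim_{x\to0}[1-K(x)]/|x|^q$ exists, and is finite and nonzero.

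\bigskip
For $1\le s\le q$, write
$\phi_s(\lambda)=\frac1{2\pi}\int_{-\infty}^\infty|t|^sC(t)e^{-it\lambda}dt$.

\bigskip
\begin{Thm}
If Conditions 2--4, 1A, 1B and 2A hold, then, uniformly on every
bounded interval,
\begin{align*}
E[\widehat\phi_n(\lambda)]-\phi(\lambda)={}&
-[k_q\phi_q(\lambda)+o(1)](\rho_nb_n)^q
-[\phi_1(\lambda)+o(1)]\frac{\rho_n}n\\
&+\Bigg[\frac A{(2\pi)^p}\sum_{l\ne0}\frac1{|l|^p}+o(1)\Bigg]
\frac1{\rho_n^p}.
\end{align*}
\end{Thm}

\subsection{Choice of $\rho_n$ and $b_n$}

As in \cite{SS}, a choice of the sampling rate and the window width is
called optimal if it minimizes the order of the bound on the MSE given
by Theorems 2 and~3.

\bigskip
\begin{Thm}
If Conditions 2--5, 1A, 1B and 2A hold, then, uniformly on every
bounded interval,
$$MSE[\widehat\phi_n(\lambda)]=O(R_n),\qquad
R_n=(\rho_nb_n)^{2q}+\rho_n^{-2p}+(nb_n)^{-1}.$$
The smallest possible order of $R_n$ is $n^{-\frac{2pq}{p+q+2pq}}$. It
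is attained, for any positive constants $P_1$ and $P_2$, by
\begin{equation}\label{opt}
\rho_n=P_1\,n^{\frac q{p+q+2pq}},\qquad
b_n=P_2\,n^{-\frac{p+q}{p+q+2pq}}.
\end{equation}
\end{Thm}

\section{Comparison with earlier proofs}\label{s4}

The proof of Theorem~2 in \cite{SS} accounts for the ends of the record
through a weight defined by five cases, and splits the variance into
seven terms. Four of them are shown separately to be negligible. The
rest require three lemmas on triple integrals, one for $\lambda=0$ and
two for $\lambda\ne0$, the last of which passes through two
intermediate approximations. Uniformity is obtained by considering
convergent sequences of frequencies. The proof in \cite{SS2} has a
similar weight and a further splitting into oscillating triple sums. In
both proofs, the limit has to be taken in the kernel variable and in
the two covariance variables at the same time.

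We remove the two covariance variables before taking any limit. Let $W$
be the matrix of the quadratic form $2\pi\rho_nn\widehat\phi_n(\lambda)$,
let $2\pi\rho_n\Sigma$ be the covariance matrix of the data, and let
$\xi$ be the aliased spectral density at $\lambda$. The proof consists
of the two steps
$$nb_n\Var[\widehat\phi_n(\lambda)]
=\frac{2b_n}n\tr[(\Sigma W)^2]+o(1)
=\xi^2\,\frac{2b_n}n\tr[W^2]+o(1),$$
after which only the sum of the squared entries of $W$ is left.

The first step is the usual variance formula for a quadratic form. The
second is Lemma~2 of the appendix, which says that $\Sigma$ may be
replaced by the scalar $\xi$. The entries of $\Sigma W-\xi W$ are
small, except in rows near the ends of the record. In the trace, they
are multiplied by columns whose absolute sums are $O(1/b_n)$, and the
normalization absorbs exactly this factor. The resulting bound does not
involve $\lambda$, so neither uniformity nor the case $\lambda=0$ needs
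an argument of its own.

All the Riemann sums that remain are one-dimensional. They are covered
by Lemma~1, which is the step function device of \cite{SS} with the
dependence on the frequency made explicit. The proofs of Theorems 1
and~2 together use the dominated convergence theorem once and the
Riemann--Lebesgue lemma once.

\section{Discussion}\label{s5}

We have recovered the theorems of \cite{SS} by an argument in which the
two factors of the asymptotic variance have separate sources. The
factor $[\phi(\lambda)]^2$ is the square of an approximate eigenvalue
of $\Sigma$. The factor $(1+\delta_{0,\lambda})\int K^2$ comes from
$\tr[W^2]$, which does not depend on the process.

Formula (\ref{varunif}) also shows that the doubling of the variance at
the origin takes place over a band of frequencies whose width is of the
order $\rho_nb_n$. Terms of this kind are familiar from the covariances
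of periodograms in discrete time \cite[Ch.~5]{Brillinger}. The formula
is in keeping with the simulations of \cite{SS2}, where confidence
intervals based on (\ref{varlim}) have low coverage in a shrinking
neighbourhood of zero.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We write $\rho=\rho_n$, $b=b_n$, $M=K_1(0)$ and $x_+=\max(x,0)$. Note
that $\rho/n=\rho b/(nb)\to0$. Fix $L>0$, let $|\lambda|\le L$, and
take $n$ so large that $\pi\rho\ge L$. The indicator in (\ref{est})
then equals 1. All the $O(\cdot)$ and $o(\cdot)$ terms below are
uniform in $|\lambda|\le L$. Unless indicated otherwise, sums over $r$
and $v$ run over all integers, and integrals run over the real line.
Put
$$\theta=\frac\lambda\rho,\qquad
c_v=\frac1{2\pi\rho}\,C\!\left(\frac v\rho\right),\qquad
\xi=\xi_n(\lambda)=\sum_vc_v\cos(\theta v).$$

\bigskip\noindent
{\bf Proof of Theorem 1.}\ \ Since $C$ and $K$ are even,
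\begin{equation}\label{mean}
E[\widehat\phi_n(\lambda)]
=\sum_v\left(1-\frac{|v|}n\right)_+K(bv)\,c_v\cos(\theta v).
\end{equation}
The functions $f_n(t)=(1-\rho|t|/n)_+K(\rho bt)C(t)$ satisfy
$|f_n|\le Mh_0$ and converge to $C$ uniformly on bounded sets. The
theorem follows from Lemma~1 below, with $\delta_n=1/\rho$ and
$\mu=\lambda$.\hfill$\Box$

\begin{Lem}
Let $h$ be an envelope and $0<\delta_n\to0$. Suppose that $|f_n|\le h$,
and that $f_n$ converges to a continuous function $f$ uniformly on
bounded sets. Then there are numbers $\varepsilon_n\to0$ such that, for
every real $\mu$,
$$\left|\delta_n\sum_vf_n(v\delta_n)\cos(\mu v\delta_n)
-\int f(t)\cos(\mu t)\,dt\right|
\le\varepsilon_n+|\mu|\delta_n\int h(t)\,dt.$$
\end{Lem}

\noindent
{\bf Proof of Lemma 1.}\ \ For $t\ne0$, let $t_n$ be $t$ rounded away
from zero to a multiple of $\delta_n$. The Riemann sum equals
$\delta_nf_n(0)+\int f_n(t_n)\cos(\mu t_n)\,dt$. Since $|f|\le h$ and
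$|\cos(\mu t_n)-\cos(\mu t)|\le|\mu|\delta_n$, the inequality holds
with
$$\varepsilon_n=\delta_nh(0)+\int|f_n(t_n)-f(t)|\,dt.$$
We have $f_n(t_n)\to f(t)$ and $|f_n(t_n)|\le h(t_n)\le h(t)$, so
$\varepsilon_n\to0$ by dominated convergence.\hfill$\Box$

\bigskip\noindent
{\bf Proof of Theorem 2.}\ \ Lemma~1, applied to the fixed function $C$
with $\mu=\lambda$, and to $|C|$, $|K|$ and $g_i$ with $\mu=0$, gives
\begin{equation}\label{basic}
\xi=\phi(\lambda)+o(1),\quad
\sigma:=\sum_v|c_v|=O(1),\quad
\kappa:=\sum_v|K(bv)|=O(1/b),\quad
\sum_vg_i(v/\rho)=O(\rho).
\end{equation}
Define symmetric $n\times n$ matrices $\Sigma$ and $W$ by
$$\Sigma_{jk}=c_{j-k},\qquad W_{jk}=K(b(j-k))\cos(\theta(j-k)),$$
so that
$\widehat\phi_n(\lambda)=(2\pi\rho n)^{-1}\sum_{j,k=1}^nW_{jk}X_jX_k$.
By the definition of $Q$,
$$\Cov(X_jX_k,X_lX_m)
=(2\pi\rho)^2(\Sigma_{jl}\Sigma_{km}+\Sigma_{jm}\Sigma_{kl})
+Q\left(\frac{k-j}\rho,\frac{l-j}\rho,\frac{m-j}\rho\right).$$
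Multiply by $W_{jk}W_{lm}$ and sum over the four indices. Each of the
two products of entries of $\Sigma$ yields $\tr[(\Sigma W)^2]$. The
cumulants yield at most
$M^2n\prod_{i=1}^3\sum_vg_i(v/\rho)=O(n\rho^3)$ in absolute value.
Hence
\begin{equation}\label{step1}
nb\Var[\widehat\phi_n(\lambda)]=\frac{2b}n\tr[(\Sigma W)^2]+O(\rho b).
\end{equation}

Next we replace $\Sigma$ by $\xi$. The kernel is continuous and
vanishes at infinity, so its modulus of continuity
$\omega(y)=\sup_{|x-x'|\le y}|K(x)-K(x')|$ tends to 0 with $y$. The
functions $|C(t)|[\omega(\rho b|t|)+M\min(1,\rho|t|/n)]$ therefore tend
to 0 uniformly on bounded sets, and they are at most $3Mh_0$. By
Lemma~1 with $\delta_n=1/\rho$ and $\mu=0$,
\begin{equation}\label{eta}
\eta_n:=\sum_r|c_r|\left[\omega(b|r|)
+M\min\left(1,\frac{|r|}n\right)\right]\to0.
\end{equation}
Since $\sigma b\kappa=O(1)$, Lemma~2 below now gives
\begin{equation}\label{step2}
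\frac{2b}n\tr[(\Sigma W)^2]=\xi^2\,\frac{2b}n\tr[W^2]+o(1).
\end{equation}

Finally, summing the squared entries of $W$ along the diagonals, we get
\begin{equation}\label{step3}
\begin{split}
\frac{2b}n\tr[W^2]
&=b\sum_v\left(1-\frac{|v|}n\right)_+K^2(bv)[1+\cos(2\theta v)]\\
&=\int K^2(x)\left[1+\cos\left(\frac{2\lambda x}{\rho b}\right)\right]dx
+o(1).
\end{split}
\end{equation}
Here we have used Lemma~1 with $\delta_n=b$,
$f_n(x)=(1-|x|/(nb))_+K^2(x)$ and $h=MK_1$, for $\mu=0$ and for
$\mu=2\lambda/(\rho b)$. In both cases $|\mu|\delta_n\le2L/\rho\to0$.

The function $\phi$ and the last integral are bounded, so
(\ref{basic}), (\ref{step1}), (\ref{step2}) and (\ref{step3}) give
(\ref{varunif}). At $\lambda=0$, the cosine in (\ref{varunif}) equals
1. For $|\lambda|\ge a>0$, its frequency is at least
$2a/(\rho b)\to\infty$ in absolute value, and its integral against
$K^2$ tends to 0, uniformly in such $\lambda$, by the Riemann--Lebesgue
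lemma. This gives (\ref{varlim}) with the stated
uniformity.\hfill$\Box$

\begin{Lem}
With $\sigma$ and $\kappa$ defined in (\ref{basic}), and $\eta_n$
defined in (\ref{eta}), we have, for every $n$ and $\lambda$,
$$\left|\tr[(\Sigma W)^2]-\xi^2\tr[W^2]\right|\le2\sigma\kappa\,n\eta_n.$$
\end{Lem}

\noindent
{\bf Proof of Lemma 2.}\ \ Since $c_r=c_{-r}$, we have the exact
eigenvector relation $\sum_rc_r\cos(\theta(v+r))=\xi\cos(\theta v)$.
Thus, with $v=j-k$,
\begin{align*}
\xi W_{jk}&=\sum_rc_r\cos(\theta(v+r))\,K(bv),\\
(\Sigma W)_{jk}&=\sum_rc_r\cos(\theta(v+r))\,K(bv+br)\,1_{[1,n]}(j+r).
\end{align*}
Subtracting, we find that every entry in row $j$ of $D=\Sigma W-\xi W$
has absolute value at most
$$d_j=\sum_r|c_r|\left[\omega(b|r|)+M\{1-1_{[1,n]}(j+r)\}\right].$$
A shift by $r$ moves exactly $\min(n,|r|)$ of the indices $1,\ldots,n$
out of $[1,n]$, and so $\sum_{j=1}^nd_j=n\eta_n$.

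The absolute column sums of $\Sigma$ and $W$ are at most $\sigma$ and
$\kappa$, respectively, and $|\xi|\le\sigma$. Those of
$S=\Sigma W+\xi W$ are therefore at most $2\sigma\kappa$. The two cross
terms in $DS$ cancel under the trace, and we obtain
$$\left|\tr[(\Sigma W)^2]-\xi^2\tr[W^2]\right|=\left|\tr[DS]\right|
\le\sum_{j=1}^nd_j\sum_{k=1}^n|S_{kj}|\le2\sigma\kappa\,n\eta_n.$$
\hfill$\Box$

\bigskip\noindent
{\bf Proof of Theorem 3.}\ \ By Condition 1A, the function
$h(t)=C(0)1_{[-1,1]}(t)+h_q(\max(1,|t|))$ is an envelope. It bounds
$|t|^s|C(t)|$ for $0\le s\le q$, so that Condition~1 holds as well.
From (\ref{mean}),
\begin{equation}\label{twosums}
\xi-E[\widehat\phi_n(\lambda)]
=\sum_vc_v[1-K(bv)]\cos(\theta v)
+\sum_vc_vK(bv)\min\left(1,\frac{|v|}n\right)\cos(\theta v).
\end{equation}
The function $G(x)=[1-K(x)]/|x|^q$, with $G(0)=k_q$, is continuous and
bounded. Apply Lemma~1, with $\delta_n=1/\rho$ and $\mu=\lambda$, to
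$$G(\rho bt)\,|t|^qC(t)\qquad\mbox{and}\qquad
K(\rho bt)\min(n/\rho,|t|)\,C(t).$$
These functions are dominated by constant multiples of $h$, and they
converge uniformly on bounded sets to $k_q|t|^qC(t)$ and $|t|C(t)$. The
two sums in (\ref{twosums}) are therefore
$[k_q\phi_q(\lambda)+o(1)](\rho b)^q$ and
$[\phi_1(\lambda)+o(1)]\rho/n$, respectively.

It remains to evaluate $\xi-\phi(\lambda)$. By Condition 1B, the series
$\sum_{l=-\infty}^\infty\phi(u+2\pi l\rho)$ converges uniformly for $u$
in bounded sets. Its sum is continuous, has period $2\pi\rho$, and has
Fourier coefficients
$(2\pi\rho)^{-1}\int\phi(u)e^{ivu/\rho}du=c_v$. The same is true of
$\xi_n(u)$, so the two functions coincide. Condition 1B also gives
$\phi(\lambda+2\pi l\rho)=[A+o(1)]\,|2\pi l\rho|^{-p}$, uniformly in
$l\ne0$ and $|\lambda|\le L$. Hence
$$\xi-\phi(\lambda)=\sum_{l\ne0}\phi(\lambda+2\pi l\rho)
=\frac{A+o(1)}{(2\pi\rho)^p}\sum_{l\ne0}\frac1{|l|^p}.$$
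Subtracting (\ref{twosums}) from this equation gives the
expansion.\hfill$\Box$

\bigskip\noindent
{\bf Proof of Theorem 4.}\ \ Since
$(\rho/n)^2=(\rho b)^2/(nb)^2=o(1/(nb))$, Theorems 2 and~3 show that
the MSE is $O(R_n)$. For any positive $\rho$ and $b$,
$$\frac1n=(\rho b)\cdot\frac1\rho\cdot\frac1{nb}
\le R_n^{\frac1{2q}+\frac1{2p}+1},$$
that is, $R_n\ge n^{-2pq/(p+q+2pq)}$. The choices (\ref{opt}) satisfy
Conditions 3 and~4, and they make each of the three terms of $R_n$ a
constant multiple of this lower bound.\hfill$\Box$

\bigskip\noindent
{\bf Example for Remark 1.}\ \ Let $X$ be Gaussian with
$C(t)=e^{-|t|}$, and let $b=n^{-1/2}$ and $\rho=n^{1/8}$. Conditions 1
and 3--5 hold, with $Q=0$. Consider the points $\pm v2^{-m}$, where $m$
and $v$ are integers with $m\ge3$ and $4^m/4\le v<4^m/2$. They lie
outside $(-2,2)$, and any bounded interval contains finitely many of
them. Let $K$ be $(1-|x|)_+$ plus triangular spikes of height $1/2$
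centred at these points, chosen symmetrically, with disjoint supports
of total length less than 1. Then $K$ is continuous, even,
non-negative, integrable and square integrable. It is its own majorant,
and it attains its global maximum $K(0)=1$ only at 0.

Take $\lambda=0$ and $n=4^m$. The $n/2$ diagonals of $W$ with
$n/4\le|j-k|<n/2$ each have at least $n/2$ entries, all equal to $1/2$.
Thus $\tr[W^2]\ge n^2/16$. Since $\Sigma$ and $W$ have non-negative
entries, $\Sigma W\ge c_0W$ entry by entry, and
$$nb\Var[\widehat\phi_n(0)]=\frac{2b}n\tr[(\Sigma W)^2]
\ge\frac{2b}n\cdot\frac1{(2\pi\rho)^2}\cdot\frac{n^2}{16}
=\frac{n^{1/4}}{32\pi^2}.$$
The right hand side is unbounded, so (\ref{varlim}) fails for this
kernel.\hfill$\Box$

\end{document}
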